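\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Var}{Var}

\title{Simple Sliding Window Clustering via Counting Later Neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sliding window algorithm must solve a problem on the last $W$ items of a stream without storing them all. Epasto, Mahdian, Mirrokni and Zhong state that $\ell_p$ $k$-clustering in $[\Delta]^d$ can be $(1+\eps)$-approximated in this model with space and update time $(kd+d^{O(p)})/\eps^3$, up to polylogarithmic factors.

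We give a short proof of the bound $kd/\eps^{\max(3,p+1)}$. Each stored point counts its later neighbors and survives with probability inversely proportional to that count. The only probabilistic tool is Bernstein's inequality. For $1\le p\le2$, which includes $k$-median and $k$-means, this proves their theorem in full and removes the term $d^{O(p)}$. For $p>2$ our power of $1/\eps$ is larger than the stated one. Some such loss is necessary: we show that the stated bound is false for every $p>15$. For $2<p\le15$ we leave it undecided.
\end{abstract}

\section{Introduction}
In the \emph{sliding window model}~\cite{DGIM02}, items arrive one by one, and each stops counting as input $W$ steps after its arrival. Clustering is awkward in this model, since the expiry of one point can change the optimal cost by a huge factor. Epasto, Mahdian, Mirrokni and Zhong~\cite{EMMZ22} introduced bucketing-based sketches for such problems. Their main theorem (Theorem~1.1, in full Theorem~5.15) is a $(1+\eps)$-approximation for $k$-clustering in space nearly linear in $k$. That theorem is our subject. We do not revisit their results on coverage and diversity.

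The known proofs adapt an offline coreset construction to the window. Such a construction first partitions the data and then samples from the parts, and much of the work goes into maintaining the partition. We show that no partition is needed, either in the algorithm or in the analysis of its sampling error.

\paragraph{Notation and Preliminaries.}
The stream $x_1,x_2,\ldots\in[\Delta]^d$ is fixed in advance. At time $N$, the window $X$ consists of the $x_i$ with $N-W<i\le N$. Points with different timestamps are different elements of $X$, even at the same location. Fix a constant $p\ge1$. For a set $B$ of centers and a set $S$ with weights $w$, let
\[
\cost(X,B)=\sum_{x\in X}\dist(x,B)^p,\qquad \cost(S,w,B)=\sum_{x\in S}w(x)\dist(x,B)^p,
\]
where distances are Euclidean. A \emph{solution} is a nonempty set of at most $k$ points of $\mathbb R^d$. We write $A$ for an optimal solution and $\OPT=\cost(X,A)$. Space is measured in words, each holding a coordinate, a counter or a timestamp, and arithmetic has unit cost. Throughout,
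\[
L=\lfloor\log_2W\rfloor+1,\qquad K=kL,\qquad q=\max(2,p).
\]
Bernstein's inequality says that if the $Y_i$ are independent with mean zero, $|Y_i|\le b$ and $\sum_i\Var Y_i\le V$, then
\begin{equation}\label{eq:bernstein}
\Pr\Big[\Big|\sum_iY_i\Big|>\lambda\Big]\le2\exp\Big(-\frac{\lambda^2}{2V+b\lambda}\Big).
\end{equation}

\subsection{Our Results and Comparison to Prior Work}

\begin{theorem}[A simple version of Theorem~\ref{thm:main}]\label{thm:intro}
For $\eps\in(0,0.5)$, one can compute a $(1+\eps)$-approximate $\ell_p$ $k$-clustering of the window, and a $(1+\eps)$-approximation of $\OPT$, with probability $0.99$. The space and the update time are $kd/\eps^{\max(3,p+1)}\cdot\polylog(Wd\Delta)$.
\end{theorem}

\paragraph{Relation to the original statement.}
The bound in~\cite{EMMZ22} is $(kd+d^{O(p)})/\eps^3\cdot\polylog(kd\Delta W)$ for all $p\ge1$. Theorem~\ref{thm:intro} implies it for $p\le2$. For $p>2$ we recover it when $1/\eps$ is polylogarithmic or $k\le d^{O(p)}$ (Remark~\ref{rem:smallk}). Otherwise we fall short by a factor of up to $\eps^{2-p}$. No proof can cover all $p$:

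\begin{theorem}[A simple version of Theorem~\ref{thm:lower}]
For $p>15$, no one-pass algorithm $(1+\eps)$-approximates $\ell_p$ $k$-clustering in space $(kd+d^{O(p)})/\eps^3\cdot\polylog(kd\Delta W)$, even if no point ever expires.
\end{theorem}

The proof in~\cite{EMMZ22} relies on a sensitivity sampling bound, quoted there as Theorem~B.10, that is too strong for centers ranging over $\mathbb R^d$. For $k$-means with $\Theta(k^2)$ points and $\eps=\Theta(k^{-1/4})$, it would give coresets of size $k^{3/2}\polylog k$, whereas Huang, Li and Wu~\cite{HLW24} show that $\Omega(k^2)$ points can be necessary. Accordingly, we do not claim that our sample preserves the cost of every solution. It does support any offline $\alpha$-approximation algorithm, as the full version of the theorem requires.

\paragraph{Earlier proofs.}
The argument of~\cite{EMMZ22} uses randomly shifted grids, a decomposition into heavy and crucial cells, three families of sketches that simulate an offline sampler, and the sampling bound above. The closest later work is by Woodruff, Zhong and Zhou~\cite{WZZ23}. They combine Meyerson's online bicriteria algorithm, the ring and group sampling of~\cite{CSS21}, and merge-and-reduce on the reversed stream. They obtain a coreset for all solutions with $k/\eps^{\max(4,p+2)}$ points, up to logarithmic factors. This is a stronger guarantee than ours, but it does not give the $\eps^{-3}$ bound for any $p$. Our proof uses none of these components and cites no coreset theorem. It consists of Lemmas~\ref{lem:window}, \ref{lem:round}, \ref{lem:size} and~\ref{lem:accuracy}.

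\paragraph{Borrowed ideas.}
Guessing $\OPT$ and evicting the oldest items is the framework of~\cite{EMMZ22}. Judging an item against later items is from~\cite{BDM20}. Our radii are one-sided versions of the Mettu--Plaxton radii~\cite{MP03}, which are used to estimate facility location costs in~\cite{BCIS05,CFJ22}. Prabhu, Schwiegelshohn and Shyam~\cite{PSS26} obtain offline $k$-means summaries of size $\widetilde O(k/\eps^3)$ by preserving a finite family of solutions and rounding into it, and we follow that plan. The candidate centers of Lemma~\ref{lem:round} are essentially those of Shenmaier~\cite{She22}, and the iteration is in the style of~\cite{BC03,SV07}. Treating far and near points separately is standard~\cite{CSS21}. What we add is the sampling rule, its analysis by averaging over neighbors, and the lower bound.

\subsection{High-Level Ideas of Sampling via Later Neighbors}
Suppose that $t$ points arriving no earlier than $x$ lie within distance about $(\OPT/(kt))^{1/p}$ of $x$. These points are witnesses that $x$ is unimportant, and they stay in the window as long as $x$ does. We keep $x$ with probability about $s/t$, where $s$ is an oversampling parameter. A stored point sees every later arrival, so it can count its witnesses exactly. The sampling probabilities are therefore deterministic, and the points are sampled independently.

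To bound the error, we split the cost of $x$ into the average cost of its witnesses and a remainder. The averages are controlled for all solutions at once, by one event per point of the window. The remainders have total variance smaller by a factor $k$, which pays for a union bound over $W^{\widetilde O(k/\eps)}$ solutions. Every solution can be rounded to one of these.

\section{An Algorithmic Framework for the Sliding Window Model}

\begin{definition}[Forward sketch]
A forward sketch creates a (random) record for each item when it arrives. At each later arrival, the record is updated by a rule that sees only the record and the new item. A record may die, and then it stays dead. For a stretch $Y$ of consecutive items, $S(Y)$ is the set of items of $Y$ whose records are alive at the end of $Y$.
\end{definition}

Algorithm~\ref{alg:window} runs one forward sketch $S^o$ for each guess $o$ in a set $\mathcal O$, with room for $m$ records each.

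\begin{algorithm}[ht]
\small
\caption{Maintaining Forward Sketches over a Window}\label{alg:window}
\begin{algorithmic}[1]
\STATE For each $o\in\mathcal O$, set $H^o:=\emptyset$ and $l_o:=-\infty$.
\FOR{each arriving item $x_N$ and each $o\in\mathcal O$}
\STATE Update the records in $H^o$, add the record of $x_N$, and delete dead and expired records.
\STATE If $|H^o|>m$, \emph{evict} the oldest record and set $l_o$ to its timestamp.
\ENDFOR
\STATE At query time $N$, call $o$ \emph{intact} if $l_o\le N-W$. Return $H^o$ for the smallest intact $o$, if there is one.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:window}
If $o$ is intact, then $H^o$ holds exactly the records of $S^o(X)$. If $|S^o(Y)|\le m$ for every prefix $Y$ of $X$, then $o$ is intact.
\end{lemma}
\begin{proof}
The guess $o$ is intact exactly when no item of $X$ has been evicted. Records do not affect each other, so the first claim follows. If an item of $X$ was evicted, it was at that moment the oldest of $m+1$ live records. All of them then belonged to $S^o(Y)$, where $Y$ is the part of $X$ that had arrived.
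\end{proof}

\section{$k$-Clustering in the Sliding Window Model}

\subsection{Offline Rounding of the Centers}
Let $\eps\in(0,0.5)$ and $T=\lceil2\eps^{-1}\ln(1/\eps)\rceil$. Let $\mathcal C$ be the set of points that can be reached from a point of $X$ by at most $T$ steps of the form $c\mapsto(1-\eps)c+\eps x$ with $x\in X$. Then $|\mathcal C|\le(W+1)^{T+1}\le2^{L(T+1)}$. The set $\mathcal C$ depends only on $X$ and $\eps$, and the algorithm never lists it.

\begin{lemma}[Rounding a center]\label{lem:round}
Given a nonempty $Q\subseteq X$ and $b\in\mathbb R^d$, one can find in time $O(Td|Q|)$ a point $c\in\mathcal C$ with $\|x-c\|\le(1+\eps)\|x-b\|$ for all $x\in Q$.
\end{lemma}
\begin{proof}
Start with the point $c\in Q$ nearest to $b$. While some $x\in Q$ violates the conclusion, replace $c$ by $(1-\eps)c+\eps x$. For every $\theta$,
\begin{equation}\label{eq:identity}
\|(1-\theta)c+\theta x-b\|^2=(1-\theta)\|c-b\|^2+\theta\big(\|x-b\|^2-(1-\theta)\|x-c\|^2\big).
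\end{equation}
For $\theta=\eps$ and a violating $x$ the last term is negative, since $(1+\eps)^{-2}\le1-\eps$. So each step multiplies $\|c-b\|^2$ by at most $1-\eps$. After $T$ steps we would have $\|c-b\|\le\eps\dist(b,Q)$, and then the triangle inequality leaves no violator.
\end{proof}

\subsection{Forward Sketch for $k$-Clustering}\label{sec:sketch}
Fix a guess $o\ge0$ and a power of two $s\ge1$. For $t=1,2,4,\ldots$, let $r_t=(o/(Kt))^{1/p}$. We construct $S^o$ as follows.
\begin{enumerate}
\item The record of $x$ holds $x$, its timestamp, an independent uniform integer $u_x\in[2^L]$, and a counter $n_t(x)$ for each of the $L$ powers of two $t\le W$.
\item The counter $n_t(x)$ is the number of points within distance $r_t$ of $x$, among $x$ and all later arrivals.
\item Let $t(x)$ be the largest $t$ with $n_t(x)\ge t$. Put $\rho(x)=r_{t(x)}$ and $w(x)=\max(1,t(x)/s)$.
\item The record is alive as long as $u_x\le2^L/w(x)$.
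\end{enumerate}
The value $t(x)$ exists because $n_1(x)\ge1$. It never decreases, so this is a forward sketch. Below, $t(x)$, $\rho(x)$ and $w(x)$ denote the values at the end of $X$, whether or not $x$ is still stored. They are not random. Thus $S^o(X)$ contains each $x\in X$ independently with probability $1/w(x)\le s/t(x)$.

\begin{lemma}[Size of the sketch]\label{lem:size}
For every stretch $X$ of at most $W$ points, with the convention $0/0=0$,
\[
\sum_{x\in X}\frac1{t(x)}\le2K\Big(1+2^p\,\frac{\OPT}{o}\Big).
\]
In particular, if $o\le\OPT$, then $\sum_{x\in X}\rho(x)^p\le8^p\OPT$.
\end{lemma}
\begin{proof}
Call $x$ \emph{central} if $\dist(x,A)\le r_{2t(x)}/2$. Fix $a\in A$ and $t$. The central points with nearest center $a$ and $t(x)=t$ are pairwise within distance $r_{2t}$. There are fewer than $2t$ of them, or else the earliest would have $t(x)\ge2t$. Hence the central points contribute at most $2kL=2K$ to the sum. Every other point has $\dist(x,A)^p>o/(2^{p+1}Kt(x))$, so these contribute at most $2^{p+1}K\OPT/o$. If $\OPT=0$, all points are central.

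The second claim is trivial for $o=0$. Otherwise, multiplying by $o/K$ gives $\sum_x\rho(x)^p\le2o+2^{p+1}\OPT\le8^p\OPT$.
\end{proof}

\begin{lemma}[Accuracy of the sketch]\label{lem:accuracy}
There is a constant $\gamma=\gamma(p)>0$ such that the following holds. Let $0\le o\le\OPT$ and $S=S^o(X)$, and let $\mathcal F$ be a fixed finite family of solutions. With probability at least $1-2We^{-\gamma\eps^2s}-2|\mathcal F|e^{-\gamma\eps^qKs}$,
\[
|\cost(S,w,B)-\cost(X,B)|\le\eps\cost(X,B)\qquad\text{for all }B\in\mathcal F.
\]
\end{lemma}
\begin{proof}
Let $\eta=\eps/(6p\cdot18^p)$ and $Z_x=w(x)\mathbf 1(x\in S)-1$. The $Z_x$ are independent with mean zero, and $Z_x=0$ if $t(x)\le s$. Hence $|Z_x|$ and $\Var Z_x$ are both at most $t(x)/s$. For each $x$, fix a set $\Gamma(x)\subseteq X$ of exactly $t(x)$ \emph{witnesses} within distance $\rho(x)$ of $x$.

For a solution $B$, define
\[
f(x)=\dist(x,B)^p,\qquad\bar f(x)=\frac1{t(x)}\sum_{y\in\Gamma(x)}f(y),\qquad g(x)=f(x)-\bar f(x).
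\]
The error to be bounded is $\sum_xZ_x\bar f(x)+\sum_xZ_xg(x)$. Let $R(x)=\dist(x,B)+\rho(x)$ and $\Phi=\sum_xR(x)^p$. Minkowski's inequality and Lemma~\ref{lem:size} give
\begin{equation}\label{eq:phi}
o\le\cost(X,B)\le\Phi\le9^p\cost(X,B).
\end{equation}
The distance from a witness of $x$ to $B$ differs from $\dist(x,B)$ by at most $\rho(x)$. Therefore
\begin{equation}\label{eq:g}
\bar f(x)\le R(x)^p\qquad\text{and}\qquad|g(x)|\le p\,\rho(x)R(x)^{p-1}.
\end{equation}

\emph{The averages.} For $y\in X$, put
\[
E_y=\sum_{x:\,y\in\Gamma(x)}\frac{Z_x}{t(x)},\qquad\mu_y=\sum_{x:\,y\in\Gamma(x)}\frac1{t(x)}.
\]
Neither depends on $B$. Apply~\eqref{eq:bernstein} with $b=1/s$ and $V=\mu_y/s$. Except with probability $2We^{-\eta^2s/3}$, we have $|E_y|\le\eta(1+\mu_y)$ for all $y$. On this event, exchanging the order of summation gives, for every $B$,
\begin{equation}\label{eq:avg}
\Big|\sum_xZ_x\bar f(x)\Big|=\Big|\sum_yE_yf(y)\Big|\le\eta\sum_y(1+\mu_y)f(y)=\eta\sum_x\big(f(x)+\bar f(x)\big)\le2\eta\Phi.
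\end{equation}

\emph{The remainders of far points.} Call $x$ \emph{far} if $\rho(x)\le\eta R(x)$, and \emph{near} otherwise. The witnesses of a far point are at distance at least $R(x)-2\rho(x)\ge R(x)/2$ from $B$. So~\eqref{eq:g} gives $|g(x)|\le p2^p\eta\bar f(x)$. Also $|Z_x|\le Z_x+2$, because $Z_x\ge-1$. By~\eqref{eq:avg},
\[
\sum_{x\text{ far}}|Z_xg(x)|\le p2^p\eta\sum_{x\in X}(Z_x+2)\bar f(x)\le p2^p\eta\,(2\eta+2)\Phi\le3p2^p\eta\Phi.
\]

\emph{The remainders of near points.} For a near point, $1\le R(x)/\rho(x)\le1/\eta$ and $t(x)\rho(x)^p=o/K\le\Phi/K$. By~\eqref{eq:g},
\begin{align*}
|Z_xg(x)|&\le\frac{p\,t(x)\rho(x)^p}{s}\Big(\frac{R(x)}{\rho(x)}\Big)^{p-1}\le\frac{p^2\eta^{1-q}\Phi}{Ks}=:b,\\
\Var[Z_xg(x)]&\le\frac{p^2t(x)\rho(x)^p}{s}\Big(\frac{R(x)}{\rho(x)}\Big)^{p-2}R(x)^p\le\eta b\,R(x)^p.
\end{align*}
Apply~\eqref{eq:bernstein} with $V=\eta b\Phi$ and $\lambda=\eta\Phi$. For each fixed $B$, we get $|\sum_{x\text{ near}}Z_xg(x)|\le\eta\Phi$, except with probability $2e^{-\eta^qKs/(3p^2)}$. Take a union bound over $B\in\mathcal F$.

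The three errors add up to at most $6p2^p\eta\Phi$, which is at most $\eps\cost(X,B)$ by~\eqref{eq:phi}.
\end{proof}

\subsection{Sliding Window Algorithm for $k$-Clustering}

\begin{theorem}\label{thm:main}
Let $p,\alpha\ge1$ and $\eps,\delta\in(0,0.5)$, and put $\Lambda=\log(Wd\Delta/(\eps\delta))$. There is a sliding window algorithm with space and update time $O_p(k(d+L)\,\eps^{-\max(3,p+1)}\Lambda^3)$ that, at any given time and with probability at least $1-\delta$, outputs a solution $B'$ and a number $v$ with
\[
\OPT\le\cost(X,B')\le v\le(1+\eps)\alpha\OPT.
\]
Computing $v$ takes one call to an arbitrary offline $\alpha$-approximation algorithm, on at most $m=O_p(k\eps^{-\max(3,p+1)}\Lambda^2)$ weighted points. Computing $B'$ takes $O_p(md(k+\eps^{-1}\log(1/\eps)))$ further time.
\end{theorem}
\begin{proof}
Let $\mathcal O$ consist of $0$ and the numbers $2^j$, $j\in\mathbb Z$, in $[2^{-p},W(\sqrt d\Delta)^p]$. Let $s$ be the least power of two above $C\eps^{-q-1}\Lambda$, for a large constant $C=C(p)$, and let $m=\lceil2^{p+5}Ks\rceil$. Run Algorithm~\ref{alg:window} with the sketches of Section~\ref{sec:sketch}. It keeps $O_p(\Lambda)$ lists of at most $m$ records, and each record takes $O(d+L)$ space and update time. This gives the resource bounds.

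\emph{The selected guess is at most $\OPT$.} If $\OPT>0$, then two distinct grid points share a center, so $2^{1-p}\le\OPT\le W(\sqrt d\Delta)^p$. Hence there is always an $o'\in\mathcal O$ with $o'\le\OPT\le2o'$. The optimal cost of a prefix $Y$ of $X$ is at most $\OPT$. By Lemma~\ref{lem:size}, the expected size of $S^{o'}(Y)$ is at most $2Ks(1+2^{p+1})\le m/4$. By~\eqref{eq:bernstein} with $b=1$, $V=m/4$ and $\lambda=m/2$, this size is at most $m$ for all prefixes, except with probability $2We^{-m/4}\le\delta/2$. By Lemma~\ref{lem:window}, $o'$ is then intact, and the algorithm returns $S=S^o(X)$ with its weights, for some $o\le\OPT$.

\emph{All such guesses are accurate.} Let $\mathcal F$ consist of $A$ and all solutions contained in $\mathcal C$. Then $|\mathcal F|\le1+2^{K(T+1)}$. For large $C$ we have $\gamma\eps^qs\ge T+2+\ln(8W|\mathcal O|/\delta)$. So, except with probability $\delta/2$, the conclusion of Lemma~\ref{lem:accuracy} holds for all $o\in\mathcal O$ with $o\le\OPT$ simultaneously.

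\emph{The output.} Run the offline algorithm on $(S,w)$ to get a solution $B$ and its cost. Apply Lemma~\ref{lem:round} to each center of $B$ and its cluster in $S$, dropping centers with empty clusters. This gives $B'\in\mathcal F$. Put $v=\frac{(1+\eps)^p}{1-\eps}\cost(S,w,B)$. Then
\[
\cost(X,B')\le\frac{\cost(S,w,B')}{1-\eps}\le v\le\frac{(1+\eps)^p}{1-\eps}\,\alpha\cost(S,w,A)\le\frac{(1+\eps)^{p+1}}{1-\eps}\,\alpha\OPT.
\]
Dividing $\eps$ by a constant depending on $p$ finishes the proof.
\end{proof}

Theorem~\ref{thm:intro} is the case $\alpha=1$, $\delta=0.01$. The term $\log(1/\eps)$ disappears because for $\eps<1/W$ we can store the whole window.

\begin{remark}\label{rem:smallk}
In the setting of Lemma~\ref{lem:accuracy}, summing over the witnesses of $x$ gives $t(x)f(x)\le2^{p-1}\big(\sum_{y\in\Gamma(x)}f(y)+o/K\big)\le2^p\cost(X,B)$. Applying~\eqref{eq:bernstein} directly to $\sum_xZ_xf(x)$, a fixed solution has relative error above $\eps$ with probability at most $2\exp(-\eps^2s/(3\cdot2^p))$. Hence $s=\Theta_p(K\eps^{-3}\Lambda)$ also works in Theorem~\ref{thm:main}. This gives space and update time $k^2d\eps^{-3}\Lambda^{O(1)}$ for every $p$, which is within the bound of~\cite{EMMZ22} when $k\le d^{O(p)}$. Likewise, space $kd\eps^{-2}\Lambda^{O(1)}$ suffices to estimate the cost of one solution chosen independently of the sketch.
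\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BC03} M.~B\u{a}doiu and K.~L. Clarkson. Smaller core-sets for balls. \emph{SODA}, 2003.
\bibitem{BCIS05} M.~B\u{a}doiu, A.~Czumaj, P.~Indyk and C.~Sohler. Facility location in sublinear time. \emph{ICALP}, 2005.
\bibitem{BDM20} V.~Braverman, P.~Drineas, C.~Musco, C.~Musco, J.~Upadhyay, D.~P. Woodruff and S.~Zhou. Near optimal linear algebra in the online and sliding window models. \emph{FOCS}, 2020.
\bibitem{CSS21} V.~Cohen-Addad, D.~Saulpic and C.~Schwiegelshohn. A new coreset framework for clustering. \emph{STOC}, 2021.
\bibitem{CFJ22} A.~Czumaj, A.~Filtser, S.~H.-C. Jiang, R.~Krauthgamer, P.~Vesel\'y and M.~Yang. Streaming facility location in high dimension via geometric hashing. arXiv:2204.02095.
\bibitem{DGIM02} M.~Datar, A.~Gionis, P.~Indyk and R.~Motwani. Maintaining stream statistics over sliding windows. \emph{SIAM J. Comput.}, 2002.
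\bibitem{EMMZ22} A.~Epasto, M.~Mahdian, V.~Mirrokni and P.~Zhong. Improved sliding window algorithms for clustering and coverage via bucketing-based sketches. \emph{SODA}, 2022. We refer to arXiv:2110.15533, October 2021.
\bibitem{GKKRW} D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz and R.~de~Wolf. Exponential separation for one-way quantum communication complexity, with applications to cryptography. \emph{SIAM J. Comput.}, 2008. arXiv:quant-ph/0611209.
\bibitem{HJMR} P.~Harsha, R.~Jain, D.~McAllester and J.~Radhakrishnan. The communication complexity of correlation. \emph{CCC}, 2007.
\bibitem{HLW24} L.~Huang, J.~Li and X.~Wu. On optimal coreset construction for Euclidean $(k,z)$-clustering. \emph{STOC}, 2024. arXiv:2211.11923.
\bibitem{MP03} R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 2003.
\bibitem{PSS26} M.~Prabhu, C.~Schwiegelshohn and S.~Shyam. Approximation preserving coresets. \emph{ICML}, 2026. arXiv:2606.17316.
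\bibitem{She22} V.~Shenmaier. Polynomial approximate discretization of geometric centers in high-dimensional Euclidean space. \emph{Adv. Data Anal. Classif.}, 2022.
\bibitem{SV07} N.~D. Shyamalkumar and K.~Varadarajan. Efficient subspace approximation algorithms. \emph{SODA}, 2007.
\bibitem{WZZ23} D.~P. Woodruff, P.~Zhong and S.~Zhou. Near-optimal $k$-clustering in the sliding window model. \emph{NeurIPS}, 2023. arXiv:2311.00642.
\end{thebibliography}

\appendix
\section{$k/\eps^{\Omega(p)}$ Space is Necessary for $k$-Clustering}
This appendix is not used in the proof of Theorem~\ref{thm:main}. It shows that the power of $1/\eps$ has to grow with $p$. We reduce from hidden matching, which was used for facility location in~\cite{CFJ22}. We need two published results.

\begin{fact}[{\cite[Theorem~2]{GKKRW}}]\label{fac:matching}
Alice has $z\in\{\pm1\}^n$. Bob has $n/4$ disjoint pairs $\{i,j\}\subseteq[n]$ with signs $\sigma_{ij}$. They are promised that $z_iz_j\sigma_{ij}$ has the same value $\beta$ for all pairs. Any one-way protocol in which Bob finds $\beta$ with probability $2/3$ sends $\Omega(\sqrt n)$ bits, even with shared randomness.
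\end{fact}

\begin{fact}[\cite{HJMR}]\label{fac:compress}
Let $(z,\Pi)$ be jointly distributed on a finite set, with mutual information $I(z;\Pi)$. Given $z$ and shared randomness, Alice can send a message of expected length $O(I(z;\Pi)+1)$ from which Bob generates a sample of $\Pi$ conditioned on $z$.
\end{fact}

\begin{theorem}\label{thm:lower}
Fix $p>3$. For infinitely many $k$ there are $\eps=\Theta(k^{-2/(p-3)})$, $d=O(\log k)$ and $W,\Delta\le k^{O_p(1)}$ with the following property. Every one-pass algorithm that $(1+\eps)$-approximates $\OPT$ with probability $0.9$ on streams of $W$ points of $[\Delta]^d$ uses $\Omega(k^{3/2})=\Omega(k\eps^{-(p-3)/4})$ bits.
\end{theorem}

For these parameters the bound of~\cite{EMMZ22} is $k^{1+6/(p-3)}\polylog k$ bits, which is $o(k^{3/2})$ when $p>15$. An algorithm with that bound is also impossible if it outputs only centers, since by Remark~\ref{rem:smallk} we could estimate their cost within the same space.

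\begin{proof}
Let $\ell\to\infty$ and $n=2^{\ell-1}$. Let $v_1,\ldots,v_n$ be the vectors in $\{\pm1\}^\ell$ with first entry $1$, so that $|\langle v_i,v_j\rangle|\le\ell-2$ for $i\ne j$. Put $d=2\ell$, $k=3n-1$, and
\[
R=\lceil n^{1/(p-3)}\rceil,\qquad M=\lceil R^{2p-2}\rceil,\qquad\eps=\frac1{10R^2},\qquad D^2=\ell\big(R^2+(R-1)^2\big).
\]
Then $n\le R^{p-3}$ and $\ell R^2\le D^2\le2\ell R^2$.

\emph{The stream.} Alice has $n$ strings $z^1,\ldots,z^n\in\{\pm1\}^n$. Bob has an index $g$ and an input of Fact~\ref{fac:matching} for $z=z^g$. Take integer points $y_1,\ldots,y_n$ on a coordinate axis, spaced $10R\ell$ apart. For all $e,i\in[n]$, Alice inserts the two \emph{light points}
\[
y_e+(z^e_iv_i,0)\qquad\text{and}\qquad y_e+(0,z^e_iv_i).
\]
For each of his pairs $\{i,j\}$, Bob sets $\pi(i)=j$, $\pi(j)=i$ and $\sigma_i=\sigma_j=\sigma_{ij}$. For unmatched $i$ he sets $\pi(i)=i$ and $\sigma_i=1$. He inserts $M$ copies of each of the $k$ \emph{sites}
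\[
y_e\quad(e\ne g),\qquad\qquad y_g\pm R\,(v_i,\sigma_iv_{\pi(i)})\quad(i\in[n]).
\]
Thus $W=2n^2+kM$, and after a fixed translation $\Delta=O(nR\ell)$.

\emph{The optimal clusters.} A light point of a group $e\ne g$ is at distance $\sqrt\ell$ from $y_e$. Serving all these points from their sites costs at most $2n^2\ell^{p/2}\le2nD^p/R^3$. A light point of group $g$ has squared distance $D^2$ to one site and at least $D^2+4R$ to all others. In both cases the nearest site wins by at least $1/\sqrt\ell$ in distance. The sites are at least $2R$ apart.

Using the sites as centers shows that $\OPT\le3nD^p$. So an optimal solution has a center within distance
\[
(3nD^p/M)^{1/p}=O(\sqrt\ell\,R^{-1/p})=o(1/\sqrt\ell)
\]
of each site. This accounts for all $k$ centers, and every point is served by the center next to its nearest site. Hence $\OPT$ is the sum of the optimal one-center costs of these $k$ clusters.

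Let $\phi_1$ and $\phi_2$ be the costs of a cluster of group $g$ with one and two light points, respectively. All clusters of either type are congruent. The two sites with index $i$ receive exactly the light points $y_g+(z_iv_i,0)$ and $y_g+(0,z_{\pi(i)}v_{\pi(i)})$. These go to the same site if and only if $z_iz_{\pi(i)}\sigma_i=1$. Therefore
\begin{equation}\label{eq:opt}
\OPT=n\phi_2+\mathbf 1(\beta=-1)\cdot\frac n2\,(2\phi_1-\phi_2)+O(nD^p/R^3).
\end{equation}

\emph{The gap.} For a site $h$ with one light point $a$, the best center is $c=(1-\theta)h+\theta a$, where $\theta=1/(1+M^{1/(p-1)})=(1+o(1))R^{-2}$. Thus $\phi_1=D^p(M\theta^p+(1-\theta)^p)$. A second light point $a'$ has $\|a'-h\|=D$ and $\|a'-a\|^2=2\ell$. By~\eqref{eq:identity},
\[
\|c-a'\|^2=(1-\theta)^2D^2+2\ell\theta=(1-\theta)^2D^2\big(1+O(R^{-4})\big).
\]
Bounding $\phi_2$ with the same center $c$ gives
\[
2\phi_1-\phi_2\ge D^p\big(M\theta^p-O(R^{-4})\big)=(1-o(1))D^p/R^2.
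\]
So the two cases of~\eqref{eq:opt} differ by at least $(0.5-o(1))nD^p/R^2$, while $\eps\OPT\le0.3nD^p/R^2$. If Alice sends the memory $\Pi$ of the algorithm, Bob can therefore find $\beta$ with probability $0.9$.

\emph{The size of the memory.} Suppose $\Pi$ has $b$ bits. By Fact~\ref{fac:matching} and the minimax principle, there is a distribution $\nu$ on inputs satisfying the promise under which deterministic protocols with error $1/3$ need $\Omega(\sqrt n)$ bits. Draw $z^1,\ldots,z^n$ independently from Alice's marginal of $\nu$. By independence, $\sum_gI(z^g;\Pi)\le b$, so we may fix $g$ with $I(z^g;\Pi)\le b/n$.

Given an input from $\nu$, the players use Fact~\ref{fac:compress} to let Bob sample $\Pi$ conditioned on $z^g=z$, and Bob finishes the stream. They abort if the message exceeds ten times its expected length. This protocol sends $O(b/n+1)$ bits and errs with probability at most $0.2$ under $\nu$. Fixing its randomness gives $b/n+1=\Omega(\sqrt n)$, that is, $b=\Omega(k^{3/2})$.
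\end{proof}

\end{document}
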